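\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\arr}{\rightsquigarrow}

\title[Factor maps between substitutive subshifts]{A short proof of the decidability of the factorization and isomorphism problems between multidimensional substitutive subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

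\begin{abstract}
Cabezas and Leroy proved that the factorization and isomorphism problems are decidable for aperiodic primitive constant-shape substitutions with a common expansion matrix. We give a short, self-contained proof. From the two substitutions we compute a finite graph of sliding block codes, which has a cycle exactly when a factor map exists. The proof needs no estimate on repetitivity or on the constant of recognizability, and no change of support. We also recover a computable bound for the radius of factor maps, and we show that aperiodicity is decidable.
\end{abstract}

\maketitle

\section{Introduction}

To classify a family of dynamical systems is to determine which of its members are isomorphic. When the systems are given by finite data, one can ask for an algorithm that does this. The \emph{isomorphism problem} asks whether two given systems are conjugate, and the \emph{factorization problem} asks whether the second is a factor of the first. We consider both problems for subshifts generated by substitutions.

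In dimension one, the answers are well understood. B.~Host and F.~Parreau \cite{HP} found that, for a class of constant-length substitutions, factor maps have bounded radius up to a shift. V.~Salo and I.~T\"orm\"a \cite{ST} obtained such bounds for primitive constant-length and Pisot substitutions by renormalizing block maps. Algorithms for the isomorphism problem in constant length were given in \cite{CDK,CQY}, and F.~Durand and J.~Leroy \cite{DL} solved both problems for all minimal substitutive subshifts.

In higher dimension, C.~Cabezas \cite{Cab} extended the rigidity theorem of Host and Parreau to a class of constant-shape substitutions. C.~Cabezas and J.~Leroy \cite{CL} then proved the following result. Our purpose is to give it a simpler proof.

\begin{maintheorem}\label{thm:A}
There is an algorithm which, given two aperiodic primitive constant-shape substitutions $\zeta$ and $\tau$ with the same expansion matrix and arbitrary supports, decides whether $X_\tau$ is a factor of $X_\zeta$, and whether $X_\zeta$ and $X_\tau$ are conjugate.
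\end{maintheorem}

The proof in \cite{CL} first conjugates the substitutions to a common support. It then bounds the repetitivity function, derives an effective constant of recognizability, and uses this constant to bound the radius of a renormalized factor map. The isomorphism problem requires, in addition, a finiteness theorem for invariant orbits taken from \cite{Cab}.

We use none of these steps. For sliding block codes $\phi,\psi$ defined on $X_\zeta$, write $\phi\arr\psi$ when $\phi\zeta$ equals $\tau\psi$ up to a shift by an element of the support of $\tau$. If $\tau$ is injective on letters, then $X_\tau$ is a factor of $X_\zeta$ if and only if this relation has a cycle among the codes of an explicit radius (Theorem~\ref{thm:graph}). This criterion does not depend on recognizability at all: to renormalize a factor map, it suffices to desubstitute the image of \emph{one} point in \emph{some} way, and minimality does the rest. Recognizability is needed only to make $\tau$ injective on letters, and only in its qualitative form, which we prove by a short counting argument. Apart from elementary facts on minimal systems, the only result we quote is the Curtis--Hedlund--Lyndon theorem.

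The same argument gives the second main theorem of \cite{CL}.

\begin{maintheorem}\label{thm:B}
From $\zeta$ and $\tau$ as in Theorem~\ref{thm:A}, one can compute an integer $R'$ such that every factor map $X_\zeta\to X_\tau$ has the form $S^v\psi$, where $v\in\Z^d$ and $\psi$ is a factor map of radius $R'$.
\end{maintheorem}

The computability of the constant of recognizability, which is the third main theorem of \cite{CL}, is no longer an ingredient. It follows afterwards, though as an algorithm and without the closed formula of \cite{CL}. The first assertion below answers a question from the last section of the arXiv version of \cite{CL}. In dimension one it is classical \cite{HL,Pan}.

\begin{maintheorem}\label{thm:C}
It is decidable whether a primitive constant-shape substitution is aperiodic. For aperiodic ones, a constant of recognizability can be computed from the size of the alphabet, the expansion matrix and the support alone.
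\end{maintheorem}

Several ideas used here come from earlier work. The renormalization of factor maps goes back to \cite{HP} and is central in \cite{ST,DL,Cab,CL}. The closest argument to ours is the proof by E.~Coven, M.~Dekking and M.~Keane \cite[Theorem~5.1]{CDK} of the one-dimensional three-block theorem of \cite{CDKL}. That proof uses recognizability, as does the derivation in \cite[Section~6]{CL} of essentially our radius in the injective case. The reduction to substitutions that are injective on letters is due to F.~Blanchard, F.~Durand and A.~Maass \cite{BDM}, and passing from factors to conjugacies through coalescence is standard \cite{CDK,DL,CL}. Recognizability is a theorem of B.~Moss\'e \cite{Mos92,Mos96} in dimension one and of B.~Solomyak \cite{Sol} for tilings; see \cite{Cab} for constant-shape substitutions and \cite{Wal} for a very general version.

Section~\ref{sec:def} contains the definitions and two standard lemmas. In Section~\ref{sec:rec} we prove the one estimate of the article (Lemma~\ref{lem:local}) and deduce recognizability from it. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:factors}, and Theorem~\ref{thm:C} in Section~\ref{sec:aper}. We end with two questions.

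\section{Definitions and basic properties}\label{sec:def}

\subsection{Symbolic dynamics}
We use the Euclidean norm and the associated matrix norm. For a finite set $P$ of vectors, $\|P\|$ is the largest norm of an element of $P$. For a real $r\geq0$, set $B(r)=\{v\in\Z^d:\|v\|\leq r\}$.

For a finite alphabet $\A$, the group $\Z^d$ acts on $\A^{\Z^d}$ by $(S^vx)_m=x_{v+m}$. A \emph{subshift} is a nonempty closed invariant set $X\subseteq\A^{\Z^d}$. It is \emph{minimal} if all its orbits are dense, and \emph{aperiodic} if $S^vx\neq x$ for all $x\in X$ and $v\neq0$. A \emph{pattern} is an element $u\in\A^P$ with $P\subseteq\Z^d$ finite. It \emph{occurs} in $x$ at $m$ if $(S^mx)|_P=u$. Occurrences in a pattern are defined in the same way. We put $\Lang_P(X)=\{x|_P:x\in X\}$.

A map $\phi:X\to\B^{\Z^d}$ is a \emph{sliding block code of radius $r$} if
\[
\phi(x)_m=\Phi\big((S^mx)|_{B(r)}\big)\qquad(x\in X,\ m\in\Z^d)
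\]
for some $\Phi:\Lang_{B(r)}(X)\to\B$. We do not ask $r$ to be minimal. By the Curtis--Hedlund--Lyndon theorem \cite{Hed}, the sliding block codes are exactly the continuous maps that commute with the shifts. A \emph{factor map} $X\to Y$ is a sliding block code with image $Y$, and a \emph{conjugacy} is an injective factor map.

If $X$ is minimal, then its image under a sliding block code is minimal, and two sliding block codes that agree at one point of $X$ are equal. Two minimal subshifts that intersect are equal.

\subsection{Constant-shape substitutions}
An \emph{expansion matrix} is an invertible $d\times d$ matrix $L$ with integer entries such that $\theta:=\|L^{-1}\|<1$. Let $F\ni0$ be a set of representatives of $\Z^d/L\Z^d$. A \emph{constant-shape substitution} with expansion matrix $L$ and \emph{support} $F$ is a map $\zeta:\A\to\A^F$. It acts on patterns and on $\A^{\Z^d}$ by $\zeta(x)_{Lm+f}=\zeta(x_m)_f$, for $f\in F$. It is \emph{injective on letters} if the patterns $\zeta(a)$, $a\in\A$, are distinct.

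Put $F_0=\{0\}$ and $F_{n+1}=F+LF_n$. Then $F_n$ is a set of representatives of $\Z^d/L^n\Z^d$, it is the support of $\zeta^n(a)$, and $F_{p+n}=F_p+L^pF_n$. We have
\[
\zeta^n(x)_{L^nm+f}=\zeta^n(x_m)_f\quad(f\in F_n),\qquad \zeta^nS^m=S^{L^nm}\zeta^n .
\]

Let $\Lang_\zeta$ be the set of patterns that occur in some $\zeta^n(a)$, and let $X_\zeta$ be the set of configurations all of whose patterns lie in $\Lang_\zeta$. We always assume that the sets $F_n$ contain arbitrarily large balls. This just says that $X_\zeta\neq\emptyset$, and it follows from the F{\o}lner condition assumed in \cite{CL}. The substitution is \emph{primitive} if, for some $p$, every letter occurs in every $\zeta^p(a)$. It is \emph{aperiodic} if $X_\zeta$ is.

From now on, $\zeta:\A\to\A^F$ and $\tau:\B\to\B^G$ are primitive substitutions with the same expansion matrix $L$. The sets $G_n$ are built from $G$ as above, and we write
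\[
X=X_\zeta,\qquad Y=X_\tau,\qquad \bar r=\frac{\|L^{-1}(F\cup G)\|}{1-\theta}.
\]
The number $\bar r$ is computable. In statements about a single substitution we take $\zeta=\tau$. An element of $F_n$ is a sum $\sum_{i<n}L^if_i$ with $f_i\in F$, and likewise for $G_n$. Summing a geometric series gives
\begin{equation}\label{eq:digits}
\|L^{-n}f\|\leq(1-\theta^n)\bar r\qquad\text{for all }f\in F_n\cup G_n .
\end{equation}

\subsection{Minimality and computability of the language}
The next two lemmas are standard (see \cite{Que} for dimension one). We prove them because the supports are arbitrary.

\begin{lemma}\label{lem:min}
\leavevmode
\begin{enumerate}
\item Each $u\in\Lang_\zeta$ occurs in $\zeta^n(a)$ for every letter $a$ and all large $n$.
\item Each $u\in\Lang_\zeta$ occurs in every point of $X$. Hence $X$ is minimal.
\item For every $n$, the shifts permute the closed sets $S^f\zeta^n(X)$, $f\in F_n$, and the union of these sets is $X$.
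\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $u$ occurs in $\zeta^k(b)$, and take $p$ as in the definition of primitivity. Then $u$ occurs in $\zeta^{k+p}(c)$ for every letter $c$. For $n\geq k+p$, the pattern $\zeta^n(a)$ contains one of these.

(2) Choose $N$ such that $u$ occurs in every $\zeta^N(a)$, and put $s=2\|F_N\|$. Every translate of $B(s)$ contains a set $L^Nm+F_N$. So $u$ occurs in every pattern of support $B(s)$ of every configuration $\zeta^N(z)$, $z\in\A^{\Z^d}$. If $x\in X$, then $x|_{B(s)}$ is such a pattern, since by (1) it occurs in some $\zeta^n(a)$ with $n\geq N$.

(3) Since $\zeta$ maps $\Lang_\zeta$ into itself, $\zeta(X)\subseteq X$. The set $S^v\zeta^n(X)$ depends only on $v$ modulo $L^n\Z^d$, so the shifts permute these sets. Their union is therefore a subshift contained in $X$, and it equals $X$ by (2).
\end{proof}

\begin{lemma}\label{lem:lang}
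Given $\zeta$ and a finite set $P\subseteq\Z^d$, one can compute $\Lang_P(X)$.
\end{lemma}

\begin{proof}
We may enlarge $P$ to a ball $B(s)$ with $s\geq2\bar r$. If $v\in P$ and $f+v=Lw+f'$ with $f,f'\in F$, then $\|w\|\leq\theta s+2(1-\theta)\bar r\leq s$. Hence $x|_P$ determines the patterns $(S^f\zeta(x))|_P$, $f\in F$, which we call its \emph{children}.

Iterate $\zeta$ on a letter until the result contains a pattern $u$ of support $P$. By Lemma~\ref{lem:min}(2), $u=x|_P$ for some $x\in X$. The descendants of $u$ are the patterns $(S^f\zeta^n(x))|_P$ with $n\geq0$ and $f\in F_n$. They lie in $\Lang_P(X)$, and they include every pattern of support $P$ that occurs in some $\zeta^n(x_0)$. By Lemma~\ref{lem:min}(1), they exhaust $\Lang_P(X)$. So it suffices to start from $u$ and add children until nothing new appears.
\end{proof}

\section{Desubstitution and recognizability}\label{sec:rec}

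\subsection{Desubstituting a sliding block code}
Both recognizability and the description of factor maps come from the following observation.

\begin{lemma}\label{lem:local}
Let $\phi:X\to Y$ be a sliding block code of radius $r$, and suppose that
\[
\phi(\zeta^n(x))=S^g\tau^n(y)
\]
for some $x\in X$, $y\in Y$ and $g\in G_n$. Put $r_n=\theta^nr+3(1-\theta^n)\bar r$. Then, for all $m,m'\in\Z^d$,
\[
(S^mx)|_{B(r_n)}=(S^{m'}x)|_{B(r_n)}\implies\tau^n(y_m)=\tau^n(y_{m'}).
\]
\end{lemma}

\begin{proof}
For $h\in G_n$ we have $\tau^n(y_m)_h=\phi(\zeta^n(x))_{L^nm+h-g}$. This letter is a fixed function of the letters $\zeta^n(x)_{L^nm+h-g+v}$, $v\in B(r)$. Write $h-g+v=L^nw+f$ with $f\in F_n$. The vectors $w$ and $f$ do not depend on $m$, and
\[
\zeta^n(x)_{L^nm+h-g+v}=\zeta^n(x_{m+w})_f .
\]
Finally, $\|w\|=\|L^{-n}(v+h-g-f)\|\leq r_n$ by \eqref{eq:digits}.
\end{proof}

\subsection{Recognizability}

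\begin{proposition}\label{prop:rec}
Assume that $\tau$ is aperiodic. If $S^g\tau(y)=S^h\tau(z)$ with $g,h\in G$ and $y,z\in Y$, then $g=h$ and $y=z$.
\end{proposition}

The idea is to count the ways of cutting a point into blocks of level $n$. A single ambiguity would make this number grow exponentially, while Lemma~\ref{lem:local} keeps it bounded. As in \cite{Mos92,Sol}, the contradiction comes from a pigeonhole argument that produces a period. The last paragraph of the proof is the usual passage from cutting positions to preimages \cite{Mos96,CL}.

\begin{proof}
For $x\in Y$ and $n\geq1$, let $D_n(x)=\{e\in G_n:x\in S^e\tau^n(Y)\}$. This set is nonempty by Lemma~\ref{lem:min}(3).

\begin{claim}\label{cl:bounded}
For each $x\in Y$, the numbers $|D_n(\tau^n(x))|$, $n\geq1$, are bounded.
\end{claim}

Choose a finite set $M\subseteq\Z^d$ such that every pattern of $\Lang_{B(3\bar r)}(Y)$ occurs in $x$ at a point of $M$. Fix $n$. For each $e\in D_n(\tau^n(x))$, choose $y^e\in Y$ with $\tau^n(x)=S^e\tau^n(y^e)$. We show that $y^e|_M$ determines $e$, which gives the bound $|\B|^{|M|}$.

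Suppose that $y^e|_M=y^f|_M$. Given $m\in\Z^d$, take $m'\in M$ such that $S^mx$ and $S^{m'}x$ agree on $B(3\bar r)$. Lemma~\ref{lem:local}, applied with $\zeta=\tau$, $\phi=\mathrm{id}$ and $r=0$, gives
\[
\tau^n(y^e_m)=\tau^n(y^e_{m'})=\tau^n(y^f_{m'})=\tau^n(y^f_m).
\]
Thus $\tau^n(y^e)=\tau^n(y^f)$, that is, $S^{-e}\tau^n(x)=S^{-f}\tau^n(x)$. By aperiodicity, $e=f$.

\begin{claim}\label{cl:unique}
For all $p\geq1$ and $x\in Y$, we have $|D_p(x)|=1$.
\end{claim}

By Lemma~\ref{lem:min}(3), the set $\{x\in Y:|D_p(x)|\geq2\}$ is closed and invariant. Suppose that it is nonempty, and hence equal to $Y$. If $x=S^e\tau^p(x')$ with $e\in G_p$ and $x'\in Y$, then
\[
e+L^pD_n(x')\subseteq D_{p+n}(x),
\]
and distinct values of $e$ give disjoint subsets. By induction, $|D_{jp}(x)|\geq2^j$ for all $j\geq1$ and all $x\in Y$. This contradicts Claim~\ref{cl:bounded}.

\medskip
We can now conclude. Claim~\ref{cl:unique} gives $g=h$, so $\tau(y)=\tau(z)$. The equivalence relations ``$\tau^k(a)=\tau^k(b)$'' on the finite set $\B$ become coarser as $k$ grows, so the relations for $k$ and $k+1$ coincide for some $k\geq1$. Write $y=S^e\tau^k(y')$ and $z=S^f\tau^k(z')$, with $e,f\in G_k$ and $y',z'\in Y$. Then
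\[
S^{Le}\tau^{k+1}(y')=S^{Lf}\tau^{k+1}(z').
\]
Since $Le,Lf\in G_{k+1}$, Claim~\ref{cl:unique} gives $e=f$. Hence $\tau^{k+1}(y')=\tau^{k+1}(z')$. By the choice of $k$, we get $\tau^k(y')=\tau^k(z')$, and so $y=z$.
\end{proof}

\subsection{Reduction to the injective case}
The following construction is that of \cite{BDM}. It is the only use of recognizability in the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{corollary}\label{cor:inj}
If $\tau$ is aperiodic, one can compute a primitive substitution $\bar\tau$ with the same expansion matrix and support which is injective on letters, together with a letter-to-letter conjugacy $\pi:X_\tau\to X_{\bar\tau}$.
\end{corollary}

\begin{proof}
Suppose that $\tau(a)=\tau(b)$ with $a\neq b$. Let $\pi:\B\to\B\setminus\{b\}$ send $b$ to $a$ and fix the other letters, and define $\tau'(c)=\pi(\tau(c))$ for $c\neq b$. Then $\tau\pi=\tau$ and $\tau'\pi=\pi\tau$. The second identity shows that $\tau'$ is primitive and that $\pi(X_\tau)\subseteq X_{\tau'}$, with equality by minimality. The first one shows that $\pi$ is injective on $X_\tau$, because $\tau$ is, by Proposition~\ref{prop:rec}. So $\pi$ is a conjugacy, and $\tau'$ is aperiodic and has fewer letters. Repeat this as long as possible.
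\end{proof}

\section{Factor maps between substitutive subshifts}\label{sec:factors}

\subsection{Decidability of the factorization problem}
For sliding block codes $\phi,\psi:X\to\B^{\Z^d}$, we write $\phi\arr\psi$ if
\begin{equation}\label{eq:arrow}
\phi\,\zeta=S^g\,\tau\,\psi\quad\text{on $X$, for some }g\in G.
\end{equation}
Both sides of \eqref{eq:arrow} are continuous maps $T$ that satisfy
\begin{equation}\label{eq:equiv}
TS^m=S^{Lm}T\qquad(m\in\Z^d).
\end{equation}
Fix an integer $R>3\bar r$. Let $\G$ be the finite directed graph whose vertices are all the sliding block codes $X\to\B^{\Z^d}$ of radius $R$, and whose edges are given by $\arr$. A loop counts as a cycle.

\begin{theorem}\label{thm:graph}
The graph $\G$ is computable. If $\tau$ is injective on letters, then $Y$ is a factor of $X$ if and only if $\G$ has a cycle.
\end{theorem}

We first show that factor maps can be followed along arrows, and that this contracts their radius.

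\begin{lemma}\label{lem:renorm}
Assume that $\tau$ is injective on letters. For every factor map $\phi:X\to Y$, there are factor maps $\phi=\phi_0\arr\phi_1\arr\phi_2\arr\cdots$ from $X$ to $Y$ such that $\phi_n$ has radius $R$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\phi$ have radius $r$, and put $r_1=\theta r+3(1-\theta)\bar r$. Pick any $x\in X$. By Lemma~\ref{lem:min}(3), we can write $\phi(\zeta(x))=S^g\tau(y)$ with $g\in G$ and $y\in Y$. By Lemma~\ref{lem:local} with $n=1$ and the injectivity of $\tau$ on letters, $y_m$ is a function of $(S^mx)|_{B(r_1)}$. Every pattern of $X$ occurs in $x$, so this function defines a sliding block code $\phi_1$ on $X$, of radius $r_1$, with $\phi_1(x)=y$.

The minimal subshifts $\phi_1(X)$ and $Y$ both contain $y$, so $\phi_1$ is a factor map onto $Y$. The maps $\phi\zeta$ and $S^g\tau\phi_1$ agree at $x$. By \eqref{eq:equiv} they agree on the orbit of $x$, and by continuity they agree on $X$. Thus $\phi\arr\phi_1$.

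Repeating the construction, we get $\phi_n$ of radius $\theta^nr+3(1-\theta^n)\bar r$. This tends to $3\bar r<R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The vertices correspond to the maps $\Lang_{B(R)}(X)\to\B$, which we can list by Lemma~\ref{lem:lang}. To test \eqref{eq:arrow} for given $\phi$, $\psi$ and $g$, note that \eqref{eq:equiv} gives $T(x)_{Lm+f}=T(S^mx)_f$. So the two sides are equal if and only if their values at every $x\in X$ agree on $F$. These finitely many letters are explicit functions of $x|_P$, for an explicit finite set $P$. It suffices to compare them on $\Lang_P(X)$, which is computable.

If there is a factor map $X\to Y$, then Lemma~\ref{lem:renorm} gives an infinite path in the finite graph $\G$, and hence a cycle.

Conversely, a cycle gives an infinite path $\psi_0\arr\psi_1\arr\cdots$. By induction, $\psi_0\zeta^n=S^{v_n}\tau^n\psi_n$ for some $v_n\in\Z^d$. So, for every $n$, some pattern $\tau^n(b)$ occurs in a point of $\psi_0(X)$. By Lemma~\ref{lem:min}(1), every pattern of $Y$ then occurs in a point of $\psi_0(X)$, which means that $Y\subseteq\psi_0(X)$. Since $\psi_0(X)$ is minimal, $\psi_0(X)=Y$.
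\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, factorization]
Replace $\tau$ by the substitution $\bar\tau$ of Corollary~\ref{cor:inj}, compute $\G$, and look for a cycle.
\end{proof}

\begin{example}
Take $L=2$ and $F=G=\{0,1\}$. Let $\zeta:0\mapsto01,\ 1\mapsto10$ be the Thue--Morse substitution, and let $\tau:a\mapsto ab,\ b\mapsto aa$ be the period-doubling substitution. Set $\psi(x)_m=a$ if $x_m\neq x_{m+1}$, and $\psi(x)_m=b$ otherwise. Then $\psi\zeta=\tau\psi$, so $\G$ has a loop at $\psi$, and $\psi$ is a factor map.
\end{example}

\subsection{The radius of factor maps}
Call two factor maps $\phi,\chi:X\to Y$ \emph{equivalent} if $\phi=S^v\chi$ for some $v\in\Z^d$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume first that $\tau$ is injective on letters. Let $\phi\arr\phi_1$ and $\chi\arr\chi_1$ be factor maps, say $\phi\zeta=S^g\tau\phi_1$ and $\chi\zeta=S^h\tau\chi_1$. If $\phi_1=S^v\chi_1$, then
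\[
\phi\zeta=S^{g+Lv}\tau\chi_1=S^{g+Lv-h}\chi\zeta .
\]
So $\phi$ and $S^{g+Lv-h}\chi$ agree at a point, and they are equal. In other words, inequivalent factor maps remain inequivalent along arrows.

Let $N$ be the number of equivalence classes that contain a factor map of radius $R$; it is finite. If there were another class, we could apply Lemma~\ref{lem:renorm} to $N+1$ pairwise inequivalent factor maps. After sufficiently many steps we would have $N+1$ pairwise inequivalent factor maps of radius $R$, which is impossible. So $R'=R$ works.

In general, let $\pi:Y\to X_{\bar\tau}$ be given by Corollary~\ref{cor:inj}. Its inverse is a sliding block code, so there is an integer $s$ such that $\pi(u)$ determines $u_0$ for all $u\in\Lang_{B(s)}(Y)$. By Lemma~\ref{lem:lang}, we find one by trying $s=0,1,2,\dots$ in turn. If $\phi:X\to Y$ is a factor map, then $\pi\phi=S^v\psi$ with $\psi$ of radius $R$, and $\phi=S^v\pi^{-1}\psi$. So $R'=R+s$ works.
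\end{proof}

\subsection{Coalescence and decidability of the isomorphism problem}

\begin{corollary}\label{cor:coal}
If $\zeta$ is aperiodic, then every factor map $\phi:X\to X$ is a conjugacy.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:B}, the powers of $\phi$ lie in finitely many equivalence classes. So $\phi^j\phi^i=S^v\phi^i$ for some $i,j\geq1$ and $v\in\Z^d$. Since $\phi^i$ is onto, $\phi^j=S^v$, and $\phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, isomorphism]
If $\phi:X\to Y$ and $\chi:Y\to X$ are factor maps, then $\chi\phi$ is injective by Corollary~\ref{cor:coal}, so $\phi$ is a conjugacy. Hence $X$ and $Y$ are conjugate if and only if each is a factor of the other, and we have shown that this is decidable.
\end{proof}

\section{Decidability of aperiodicity and computability of the constant of recognizability}\label{sec:aper}

An integer $s\geq0$ is a \emph{constant of recognizability} for $\tau$ if, for all $y,z\in Y$ and $g,h\in G$,
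\[
(S^g\tau(y))|_{B(s)}=(S^h\tau(z))|_{B(s)}\implies g=h\ \text{ and }\ y_0=z_0 .
\]
Applied to the shifts of a fixed point of $\tau$, this gives the property used as a definition in \cite{CL}. For a given $s$, the condition involves $y$ and $z$ only on an explicit finite set, so it is decidable by Lemma~\ref{lem:lang}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first recall why $\tau$ is aperiodic if and only if it has a constant of recognizability (compare \cite{Sol}). If $\tau$ is aperiodic, a constant exists by Proposition~\ref{prop:rec} and compactness. If it is not, then by minimality some $v\neq0$ satisfies $S^v=\mathrm{id}$ on $Y$. Take such a $v$ of least norm and write $v=Lw+g$ with $g\in G$. Then $S^g\tau(S^wy)=\tau(y)$ for all $y\in Y$. A constant of recognizability would give $g=0$ and $y_w=y_0$ for all $y\in Y$. Then $S^w=\mathrm{id}$ on $Y$ and $0<\|w\|<\|v\|$, a contradiction.

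Now run two searches in parallel. The first looks for a constant of recognizability. The second looks for $v\neq0$ such that $u_0=u_v$ for all $u\in\Lang_{\{0,v\}}(Y)$, that is, such that $S^v=\mathrm{id}$ on $Y$. Exactly one of them halts. This decides aperiodicity, and it produces a constant when $\tau$ is aperiodic.

Finally, up to renaming letters, there are finitely many substitutions with a given alphabet size, expansion matrix and support. Primitivity is a decidable property of the incidence matrix. Run the procedure on all the primitive ones, and take the largest constant found.
\end{proof}

\section{Discussion and further questions}

The proof of Theorem~\ref{thm:graph} does not use aperiodicity, but Corollary~\ref{cor:inj} fails without it. For instance, $a\mapsto ab,\ b\mapsto ab$ generates an orbit with two points, and merging the two letters collapses it to one point. Theorem~\ref{thm:graph} therefore does not settle the following question by itself.

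\begin{question}
Can the graph $\G$ be modified to decide the factorization problem when $\tau$ has nonzero periods and is not injective on letters?
\end{question}

The equality of the expansion matrices is used in Lemma~\ref{lem:local} and in \eqref{eq:equiv}. In dimension one, no such hypothesis is needed \cite{DL}.

\begin{question}
Is the factorization problem decidable for aperiodic primitive constant-shape substitutions with arbitrary expansion matrices?
\end{question}

\end{document}
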